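\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Ou}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fra}{\mathfrak{f}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\hX}{\widehat{\mathbf{X}}}
\newcommand{\bXp}{\mathbf{X}_{\mathrm{prim}}}
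\newcommand{\Hd}{\mathbf{H}_{\delta}}
\newcommand{\Hp}{\mathbf{H}^1_{\Delta}}
\newcommand{\Hcr}{\mathbf{H}^1_{\mathrm{cris}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spf}{Spf}

\title{Delta Characters and Prismatic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We first show that extensions of the infinite arithmetic jet space of a smooth
commutative group by the additive group are detected on its unramified $p$-power
torsion points.

We then extend the Borger--Saha module of delta characters to an arbitrary bounded
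prism and determine it integrally. For an abelian variety $A$ with semistable reduction
over a $p$-adic field, its value on the Breuil--Kisin prism is the Breuil--Kisin module
of an explicit lattice. This lattice consists of the classes in
$H^1_{\text{\'et}}(A_{\bar K},\Z_p)$ that vanish on the unramified torsion of the
connected N\'eron model. The prime, the dimension and the ramification are arbitrary.
Specializing to the crystalline prism gives back the comparison theorem of Pandit and
Saha for elliptic curves over $\Z_p$. For odd $p$, we also realize the entire first
Breuil--Kisin cohomology of every abelian scheme by delta characters of a suitable lift.
\end{abstract}
\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, put $W=W(k)$, and let $K$ be a totally
ramified extension of $W[1/p]$ of finite degree $e$. If $X$ is a smooth formal scheme
over a $\delta$-ring, its $n$-th arithmetic jet space is given by
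$$
J^nX(C)=X(\WW_n(C)),
$$
where $\WW_n$ denotes the $p$-typical Witt vectors of length $n+1$. For a commutative
group $G$, the homomorphisms $J^nG\to\hG$ are the delta characters introduced by Buium
\cite{Bu95}. As $n$ varies they form a module $\bX_\infty(G)$.

Let $A$ be an abelian scheme over $W$ with $p$ odd, and let $i:N^nA\to J^nA$ be the
kernel of the projection to $A$. Borger and Saha \cite{BoS} defined
\begin{equation}\label{BSdef}
\Hd(A)=\varinjlim_n\frac{\Hom(N^nA,\hG)}{i^*\phi^*\Hom(J^{n-1}A,\hG)_\phi},
\end{equation}
together with a semilinear operator $\fra^*$ and a submodule $\bXp(A)$ of primitive
characters. For an elliptic curve over $\Z_p$, Pandit and Saha \cite[Theorem 1.7]{PS}
proved that $\Hd(A)[1/p]$ is a weakly admissible filtered isocrystal. It is isomorphic
to $H^0(A,\Omega_A)[1/p]$ if $A$ is a canonical lift, and to $\Hcr(A_k)[1/p]$ otherwise.

Gurney, Pandit and Saha \cite{GPS} extended the comparison to elliptic curves over
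finite extensions of $\Q_p$, using $\pi$-typical jets. For finite residue fields and
any dimension, Pandit \cite{Pa} showed that $\Hd(A)[1/p]$ is the smallest subisocrystal
of crystalline cohomology containing the invariant forms. Mishra and Saha \cite{MS}
expressed its rank through the orders of the primitive characters. These comparisons are
made after inverting $p$, and they concern good reduction. The relation with the
prismatic cohomology of Bhatt and Scholze \cite{BhS} is raised as a question at the end
of the introduction of \cite{PS}, and is deferred to later work in \cite{Pa}. We give an
integral answer here. The main result is Theorem \ref{main}.

The first part of the paper concerns jet spaces alone. Write
$J^\infty G=\varprojlim J^nG$, $\breve W=W(\bar k)$ and
$\breve R=R\,\widehat\otimes_W\breve W$. For a $p$-power torsion group $T$, put
$T^\vee=\Hom(T,\Q_p/\Z_p)$.

\begin{theorem}\label{ext}
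Let $G$ be a smooth, commutative, quasi-compact $p$-formal group scheme over $W$, and
let $T=G(\breve W)[p^\infty]$. Then $T[p]$ is finite. For every bounded prism $(R,I)$
with a $\delta$-map $W\to R$, restriction to $T$ is an injection
$$
\Ext^1(J^\infty G_R,\hG)\hookrightarrow
\Ext^1_\Z(T,\breve R)=T^\vee\otimes_{\Z_p}\breve R .
$$
\end{theorem}

Now let $A$ be an abelian scheme over $\Ou_K$. Let $(R,I)$ be a \emph{prism over
$\Ou_K$}, that is, a bounded prism with a map $\Ou_K\to R/I$. Consider the Weil
restriction $G=\Res_{\Ou_K/W}A$, and for a prism $B$ over $R$ put
$$
N(B)=\ker\big(G(B)=A(B\otimes_W\Ou_K)\longrightarrow A(B/IB)\big).
$$
This functor is represented by a smooth formal group over $R$. With the notation
$\hX(-)=\Hom(J^\infty(-),\hG)$, we define
\begin{equation}\label{def}
\Hd(A/R)=\coker\big(\hX(G_R)\to\hX(N)\big).
\end{equation}
The Frobenius of the jet spaces acts semilinearly on this $R$-module. Its definition
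involves only delta characters, now allowed to have infinite order.

\begin{theorem}\label{prism}
Let $A$ be an abelian scheme over $\Ou_K$, and let $T=A(\breve K)[p^\infty]$, where
$\breve K$ is the completed maximal unramified extension of $K$. For every prism $(R,I)$
over $\Ou_K$ there is a natural Frobenius-equivariant exact sequence
$$
0\longrightarrow\Hd(A/R)\longrightarrow\Hp(A_{R/I}/R)
\xrightarrow{\ \res\ }T^\vee\otimes_{\Z_p}\breve R .
$$
In particular, if $A(\breve K)[p]=0$, then $R\mapsto\Hd(A/R)$ is the prismatic
Dieudonn\'e crystal of $A$.
\end{theorem}

Choose a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E$, and let
$(\fS,(E))=(W[[u]],(E(u)))$ be the Breuil--Kisin prism. In Section \ref{sBK} we extend
the definition of $\Hd(A/\fS)$ to semistable reduction. There $G$ is the Weil restriction
of the connected N\'eron model, and $N$ acquires components indexed by the period
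lattice. We write $\fM(L)$ for the Breuil--Kisin module of a Galois lattice $L$.

\begin{theorem}\label{main}
Let $A$ be an abelian variety of dimension $g$ over $K$ with semistable reduction, and
let $\mathcal A^0$ be its connected N\'eron model. Put
$T=\mathcal A^0(\Ou_{\breve K})[p^\infty]$ and
$$
L=\big(A(\bar K)[p^\infty]/T\big)^\vee\subset H^1_{\text{\rm\'et}}(A_{\bar K},\Z_p).
$$
\begin{enumerate}
\item The $\fS$-module $\Hd(A/\fS)$ is free of rank $2g-\operatorname{rk}_{\Z_p}T^\vee$,
and the cokernel of its linearized Frobenius is killed by $E$.
\item There is an isomorphism of Breuil--Kisin modules $\Hd(A/\fS)\simeq\fM(L)$.
\item If $A$ has good reduction, then $\Hd(A/\fS)=\Hp(A/\fS)$ if and only if
$A(\breve K)[p]=0$.
\end{enumerate}
\end{theorem}

There is no condition on $p$ or $e$, so the theorem applies to every abelian variety
after a finite extension of $K$. When $T\neq0$, one can still reach all of the cohomology
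by replacing $G$ with a lift of $A$. If $\tilde A$ is a formal abelian scheme over $\fS$
lifting $A$, put $\tilde N(B)=\ker(\tilde A(B)\to A(B/EB))$.

\begin{theorem}\label{lift}
Let $A$ be an abelian scheme over $\Ou_K$. Every lift $\tilde A$ gives a
Frobenius-equivariant injection
$$
\coker\big(\hX(\tilde A)\to\hX(\tilde N)\big)\hookrightarrow\Hp(A/\fS).
$$
If $p$ is odd, there is a lift for which this map is an isomorphism. If $p=2$, such a
lift exists if and only if $A_k$ has $p$-rank zero.
\end{theorem}

Our last result relates \eqref{def} to \eqref{BSdef}. We regard $(W,(p))$ as a prism
over $\Ou_K$ through $\Ou_K\to k$.

\begin{theorem}\label{crys}
Let $A$ and $T$ be as in Theorem \ref{prism}, and let $\bar T$ be the image of $T$ in
$A(\bar k)$.
\begin{enumerate}
\item $\Hd(A/W)$ is the prismatic Dieudonn\'e module of $A_k[p^\infty]/\bar T$.
\item If $T\to\bar T$ is injective, for instance if $e<p-1$, then $\Hd(A/W)$ is the
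reduction of $\Hd(A/\fS)$ modulo $u$.
\item Suppose that $\Ou_K=W$ and $p$ is odd. Then there is a Frobenius-equivariant
isomorphism
$$
\Hd(A)\simeq\phi^*\Hd(A/W)\subset\Hcr(A_k/W),
$$
under which $\bXp(A)[1/p]=H^0(A,\Omega_A)[1/p]$. The filtered isocrystal $\Hd(A)[1/p]$
is weakly admissible.
\end{enumerate}
\end{theorem}

For an elliptic curve over $\Z_p$ with $p$ odd, $T$ embeds in $A(\bar k)$. It is therefore
infinite exactly when $A$ is ordinary and its connected--\'etale sequence splits, that is,
when $A$ is a canonical lift. So \cite[Theorem 1.7]{PS} is obtained from the case $g=1$,
$K=\Q_p$ of our results by setting $u=0$ and inverting $p$.

All jet spaces in this paper are $p$-typical, and ramification is handled by Weil
restriction. We make no assertion about the $\pi$-typical variants of \eqref{BSdef}. In
the semistable case we recover the Breuil--Kisin module, but we do not construct the
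monodromy operator.

Several ideas used below are due to others. Definition \eqref{def} is modelled on
\cite{BoS}. Viewing prismatic cohomology through points with values in quotients of Witt
vectors is due to Drinfeld \cite{Dr} and to Bhatt and Lurie \cite{BL}. The description of
Dieudonn\'e crystals as $\Ext$ groups comes from \cite{BBM,ALB}. Section \ref{sVer} is in
the spirit of Serre's study \cite{Se} of units as a proalgebraic group, except that we
cannot pass to the perfection. Infinite jets of $p$-isogenies modulo $p$ were studied by
Buium \cite{Bu13}.

\section{Plan of the paper}

Section \ref{sPre} states the results that we quote. In Section \ref{sVer} we show that
the Verschiebung on the special fibre of $J^\infty G$ has finite \'etale kernel. From this
we deduce Theorem \ref{ext} in Section \ref{sExt}. Section \ref{sMod} proves Theorem
\ref{prism}, more generally for $1$-motives. Theorems \ref{main} and \ref{lift} are proved
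in Section \ref{sBK}, and Theorem \ref{crys} in Section \ref{sCr}.

\section{Notation}

The following symbols keep their meaning in all sections.
\begin{align*}
\WW,\ F,\ V&=\text{the Witt vectors, with their Frobenius and Verschiebung}\\
\Fr,\ \Ver&=\text{the relative Frobenius and Verschiebung of a commutative $k$-group}\\
\phi&=\text{the Frobenius of a $\delta$-ring; on $\fS$ one has $\phi(u)=u^p$}\\
\bC,\ \bC^\flat&=\text{the completion of $\bar K$, and its tilt}\\
\pi^\flat&=\text{a compatible system $(\pi^{1/p^n})_n$ of roots of $\pi$ in $\bar K$}\\
K_\infty&=\text{the field generated over $K$ by these roots}\\
\Ainf&=\text{$W(\Ou_{\bC^\flat})$, a prism over $\fS$ by the $W$-linear map
$u\mapsto[\pi^\flat]$.}
\end{align*}
Prisms are bounded, and formal schemes over a prism $(R,I)$ are $(p,I)$-adic. Schemes over
$\Ou_K$ are $p$-adically completed whenever they are evaluated on complete rings. All
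groups and extensions are commutative.

\section{Preliminaries}\label{sPre}

\subsection{Prisms and jet spaces}
Let $(R,I)$ be a prism. We work with sheaves on the category of prisms $(B,IB)$ over $R$,
with the flat topology. We use the following facts from
\cite[Lemmas 3.5 and 3.7, Corollary 3.12, Proposition 7.11]{BhS}. Each $B$ is classically
$(p,I)$-complete, and $I\otimes_RB=IB$. A complete and completely flat
$\delta$-$B$-algebra is again a prism. The functor $\Ou(B)=B$ is a sheaf with no higher
cohomology on any $B$. Every quasi-syntomic cover of $B/IB$ is refined by the reduction of
a cover of $B$.

A smooth formal scheme $X$ over $R$ defines a sheaf $\ul X(B)=X(B)$. The spaces $J^nX$ are
smooth over $R$ and affine over $X$. Their formation commutes with products, open
immersions and base change along $\delta$-maps. If $X$ is affine, then $\Ou(J^\infty X)$ is
the completed free $\delta$-$R$-algebra on $\Ou(X)$. It is completely flat over $R$, so it
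is a prism, and it represents $\ul X$. A Zariski cover of $X$ gives a cover of $\ul X$.
Hence for a smooth formal group $G$ we have
\begin{equation}\label{yoneda}
\hX(G)=\Hom(\ul G,\Ou),
\end{equation}
and the Frobenius of $\hX(G)$ is induced by that of $\Ou$.

If $R$ is a prism over $\Ou_K$, then $W\to R/I$ lifts uniquely to $W\to R$, because $k$ is
perfect, and the lift is a $\delta$-map. For a group $Y$ over $\Ou_K$ we write
$Y^\Delta(B)=Y(B/IB)$.

Let $T$ be a $p$-power torsion group with $T[p]$ finite. It is a finite sum of copies of
$\Q_p/\Z_p$ and of cyclic groups. Since $R$ is $p$-complete, the constant sheaf $T$
satisfies
\begin{equation}\label{const}
\Ext^1(T,\Ou)=\Ext^1_\Z(T,R)=T^\vee\otimes_{\Z_p}R .
\end{equation}

\subsection{Dieudonn\'e theory}
For a $p$-divisible group $\Gamma$ over $\Ou_K$, $\Ou_\bC$ or $k$, and a prism $R$ over
that ring, put $\Gamma^\Delta=\varinjlim\Gamma[p^n]^\Delta$ and
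$\cM_\Gamma(R)=\Ext^1(\Gamma^\Delta,\Ou)$. The sheaf $\mathcal Hom(\Gamma^\Delta,\Ou)$
vanishes, so this is the value at $R$ of the sheaf $\mathcal Ext^1$ studied in \cite{ALB}.

\begin{theorem}[Ansch\"utz--Le Bras {\cite[\S\S4.2, 4.5, 4.6]{ALB}}]\label{ALB}
\leavevmode
\begin{enumerate}
\item $\cM_\Gamma(R)$ is finite projective of rank the height of $\Gamma$, and commutes
with base change in $R$. The cokernel of its linearized Frobenius is killed by $I$.
\item For an abelian scheme $A$, passing to the underlying torsor gives an isomorphism
$\Ext^1(A^\Delta,\Ou)\simeq\Hp(A_{R/I}/R)$.
\item The functor $\Gamma\mapsto(\cM_\Gamma(\Ainf),\phi)$ on $p$-divisible groups over
$\Ou_\bC$ is fully faithful.
\end{enumerate}
\end{theorem}

A Breuil--Kisin module is a finite free $\fS$-module $\fM$ with a map $\phi^*\fM\to\fM$
whose cokernel is killed by a power of $E$. By Kisin \cite[Proposition 2.1.12]{Ki}, the
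functor $\fM\mapsto(\fM\otimes_\fS W(\bC^\flat))^{\phi=1}$ to representations of
$\Gal(\bar K/K_\infty)$ is fully faithful. The module $\fM(L)$ of a lattice $L$ is thus
characterized by an isomorphism
\begin{equation}\label{kisin}
\fM(L)\otimes_\fS W(\bC^\flat)\simeq L\otimes_{\Z_p}W(\bC^\flat)
\end{equation}
that respects $\phi$ and $\Gal(\bar K/K_\infty)$.

\subsection{Groups killed by Verschiebung}
Every commutative algebraic $k$-group $P$ has a functorial homomorphism
$\Ver:P^{(p)}\to P$ with $\Ver\circ\Fr=p$ and $\Fr\circ\Ver=p$
\cite[VII$_{\mathrm A}$, 4.3]{SGA3}. It vanishes on $\Ga$, and it is the shift on Witt
vectors. An algebraic group killed by $p$ is affine, by Chevalley's theorem. On groups
killed by $\Ver$, the functor $\Hom(-,\Ga)$ is exact \cite[IV, \S3, no.~6]{DG}. We use
this in the following form.

\begin{lemma}\label{inj}
If $\Ver=0$ on $P$, then every homomorphism from a closed subgroup of $P$ to $\Ga$ extends
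to $P$.
\end{lemma}

\section{Verschiebung on Jet Spaces}\label{sVer}

In this section $k$ is algebraically closed, and $G$ is as in Theorem \ref{ext}, of
relative dimension $d$. Put $U_n=J^nG\otimes_Wk$ and $U=\varprojlim U_n$. The $U_n$ are
smooth algebraic groups with surjective affine transition maps. We have $U(k)=G(W)$, so
$T=U(k)[p^\infty]$. Choose formal coordinates at the identity of $G$, and let $\cF$ be the
resulting formal group law. The next lemma is the logarithm argument of
\cite[Lemma 2.3]{Bu95} and \cite[Theorem 1.4]{PS}, applied one level higher so as to
include $p=2$.

\begin{lemma}\label{witt}
There are compatible isomorphisms $\ker(U_{n+2}\to U_1)\simeq\WW_n^d$. In particular
$Z=\ker(U\to U_1)$ is isomorphic to $\WW^d$.
\end{lemma}

\begin{proof}
A point of this kernel has coordinates $V^2w$ with $w\in\WW_n^d$. We have
$V^2a\cdot V^2b=V^2(p^2ab)$, and $cV^2a=V^2(\phi^2(c)a)$ for $c\in W$. So the group law in
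$w$ is $p^{-2}\cF^{\phi^2}(p^2w,p^2w')$. Let $\ell$ be the logarithm of $\cF^{\phi^2}$. Its
terms of degree $m$ have coefficients in $m^{-1}W$. The number $2m-2-v_p(m)$ is positive
for $m\geq2$ and tends to infinity. Hence $p^{-2}\ell(p^2w)$ is a tuple of restricted power
series over $W$, congruent to $w$ modulo $p$. It is therefore invertible, and it carries
the group law to addition.
\end{proof}

\begin{proposition}\label{ver}
The kernel $D$ of $\Ver:U^{(p)}\to U$ is a finite constant group scheme, and
$\Fr:T[p]\to D(k)$ is bijective.
\end{proposition}

\begin{proof}
Let $D_n$ be the kernel of $\Ver$ on $U_n^{(p)}$. It is killed by $p$, hence affine, and
$D=\varprojlim D_n$. The shift on $\WW$ is injective, so Lemma \ref{witt} gives
$D\cap Z^{(p)}=0$. Thus $D\to D_1$ is a homomorphism of affine group schemes over a field
with trivial kernel. It is therefore a closed immersion, and $D$ is of finite type. Since
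$\Fr$ is bijective on $k$-points and $\Ver\circ\Fr=p$, we have $D(k)=\Fr(T[p])$. It
remains to show that $\Ver$ is injective on tangent vectors at the identity.

The Witt components of the coordinates of $G$ are formal coordinates on $U$. Let
$C=k[t]/(t^{2p})$ and $\varepsilon=t^p$. A tangent vector $\xi$ of $U^{(p)}$ is a point
over $k[\varepsilon]\subset C$, with coordinates $c_{ji}^p\varepsilon$ for some
$c_{ji}\in k$, where $1\le j\le d$ and $i\ge0$. Then $\xi=\Fr(x)$, where $x\in U(C)$ has
coordinates
$$
x_j=(c_{j0}t,\,c_{j1}t,\dots)\in\WW(C).
$$
Consequently $\Ver(\xi)=[p]_\cF(x)$.

Put $\mathfrak n=\WW(tC)$ and $\mathfrak e=\WW(\varepsilon C)$. Then $\mathfrak e^2=0$,
$F\mathfrak n\subset\mathfrak e$ and $F\mathfrak e=0$. As $p=VF$ on $\WW(C)$, for
$a,b\in\mathfrak n$ we get
$$
pab=V(Fa\cdot Fb)=0,\qquad Va\cdot Vb=V(pab)=0 .
$$
Write $x_j=[c_{j0}t]+Vy_j$ with $y_j\in\mathfrak n$. The binomial formula now gives
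$x_j^p=[c_{j0}^p\varepsilon]$.

Modulo $p$, multiplication by $p$ on $\cF$ factors through Frobenius. Hence
$$
[p]_\cF(X)=pX+pf(X)+h(X_1^p,\dots,X_d^p),
$$
where $f$ and $h$ are tuples of power series over $W$, with $f$ of order at least $2$ and
$h(0)=0$. At $X=x$ the term $pf(x)$ vanishes, and only the linear part of $h$ contributes.
The Teichm\"uller lifts of the elements of $k\varepsilon$ form a $W$-submodule of
$\mathfrak e$. So the $j$-th component of $h(x_1^p,\dots,x_d^p)$ is $[b_j]$ for some
$b_j\in k\varepsilon$. The $j$-th coordinate of $\Ver(\xi)$ is therefore
$$
[b_j]+VFx_j=(b_j,\ c_{j0}^p\varepsilon,\ c_{j1}^p\varepsilon,\dots).
$$
If this vanishes for all $j$, then $\xi=0$.
\end{proof}

In particular $T[p]$ is finite, and hence so is $T/pT$.

\begin{proposition}\label{modp}
Restriction to $T$ gives
\begin{enumerate}
\item a surjection $\varinjlim\Hom(U_n,\Ga)\to\Hom(T,k)$, and
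\item an injection $\varinjlim\Ext^1(U_n,\Ga)\to\Ext^1_\Z(T,k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{witt}, the kernel of $U(k)\to U_2(k)$ is $pZ(k)$. Hence the group
$P=U_2/\Ver(U_2^{(p)})$ has $P(k)=U(k)/pU(k)$. As $T\cap pU(k)=pT$, the finite group $T/pT$
is a closed subgroup of $P$. Now apply Lemma \ref{inj}.

(2) Let $0\to\Ga\to P\to U_n\to0$ be an extension, and suppose that $T\to U_n(k)$ lifts to
a homomorphism $s:T\to P(k)$. The Verschiebung of $P$ kills $\Ga^{(p)}$, so it factors
through a map $v:U_n^{(p)}\to P$. This map lifts the Verschiebung of $U_n$, and so
$v^{-1}(\Ga)=D_n$. For $t\in T[p]$ we have
$$
v(\Fr t)=\Ver(\Fr s(t))=ps(t)=0 .
$$
By Proposition \ref{ver}, the function $v:D_n\to\Ga$ vanishes on the scheme $D$. Since
$\Ou(D)=\varinjlim\Ou(D_m)$, it vanishes on $D_m$ for some $m\geq n$. After pulling $P$
back to $U_m$, we may assume that $v(D_n)=0$. Then $\Ga$ meets the image of $v$ trivially,
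so it embeds in $P/\Ver(P^{(p)})$. By Lemma \ref{inj}, the identity of $\Ga$ extends to
this quotient. The resulting map $P\to\Ga$ splits the extension.
\end{proof}

\section{Extensions of Jet Spaces}\label{sExt}

We now pass from $k$ to a prism. For an abelian sheaf $P$, consider the complex
\begin{equation}\label{breen}
\Z[P^3]\oplus\Z[P^2]\longrightarrow\Z[P^2]\longrightarrow\Z[P].
\end{equation}
The second map is $[x,y]\mapsto[x]+[y]-[x+y]$. The first is given by
$$
[x,y,z]\mapsto[y,z]-[x+y,z]+[x,y+z]-[x,y],\qquad[x,y]\mapsto[x,y]-[y,x].
$$
This is the beginning of a resolution of $P$ \cite[\S2.1]{BBM}, so it may be used to compute
$\Hom(P,-)$ and $\Ext^1(P,-)$.

Let $G$ be a smooth, separated, quasi-compact formal group over a prism $R$, and fix a
finite affine open cover of $G$. Cover $G^2$ by the affine opens on which each of $x$, $y$,
$x+y$ lies in a prescribed member of the cover. Cover $G^3$ in the same way, using $x$, $y$,
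$z$, $x+y$, $y+z$ and $x+y+z$. Every map occurring in \eqref{breen} respects these covers,
through an evident map of index sets. The \v Cech complexes of the structure sheaves of the
$J^\infty G^m$, formed with all tuples of indices, therefore make up a double complex. Let
$\cC(G)$ be its total complex. Its terms are complete and completely flat over $R$, and it
commutes with completed base change along $\delta$-maps.

\begin{lemma}\label{cech}
For $i=0,1$ we have
$$
H^i(\cC(G))=\Ext^i(\ul G,\Ou)=\Ext^i(J^\infty G,\hG).
$$
If $R=W$, then also $H^i(\cC(G)\otimes k)=\varinjlim\Ext^i(J^nG\otimes k,\Ga)$.
\end{lemma}

\begin{proof}
Resolve each term of \eqref{breen} by the \v Cech nerve of its cover. The intersections
that occur are affine. Their sheaves are thus represented by prisms, on which $\Ou$ has no
higher cohomology. This gives the first equality. The same argument applies on the flat
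sites of $\Spf R$ and of $k$, since the additive group has no higher cohomology on affine
schemes. Finally, $\cC(G)\otimes k$ is the direct limit of the corresponding complexes for
the groups $J^nG\otimes k$.
\end{proof}

\begin{lemma}\label{approx}
Let $\cK=\varprojlim\cK_n$ be a limit of complexes with $\cK_0=0$. Suppose that the
transition maps are surjective and that their kernels have $H^1=0$. Then $H^1(\cK)=0$.
\end{lemma}

\begin{proof}
Suppose that a $1$-cocycle of $\cK$ has a primitive in $\cK_n$, and lift the primitive to
$\cK_{n+1}$. The error is a $1$-cocycle of the kernel, so the lift can be corrected by an
element of the kernel. This produces a compatible system of primitives.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ext}]
Finiteness of $T[p]$ follows from Proposition \ref{ver}, applied over $\breve W$. The
inclusion $W\to\breve W$ has a $W$-linear retraction, obtained by lifting a $k$-basis of
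$\bar k$ that contains $1$. So $\cC(G_R)\to\cC(G_{\breve R})$ is split injective, and we may
assume that $k=\bar k$.

For a $W$-module $S$, let $\cC(T,S)$ be the result of applying $\Hom(-,S)$ to \eqref{breen}
with $P=T$. For each $t\in T$ choose a member of the cover of $G$ that contains $t$. The
$\delta$-structure of $W$ lifts $t$ to a point of $J^\infty G(W)$. Evaluating \v Cech
$0$-cochains at these points, and sending higher \v Cech cochains to zero, defines a map of
complexes
$$
\cC(G)\otimes_WS\longrightarrow\cC(T,S).
$$
It comes from a map of partial resolutions over $T\to\ul G$, so it induces restriction to
$T$. Let $\cK(S)$ be its mapping fibre. The functor $\cK$ is exact, because the terms of
$\cC(G)$ are flat over $W$.

Suppose that $S$ is a $k$-vector space. Since $T/pT$ and $T[p]$ are finite, we have
$\Ext^i_\Z(T,S)=\Ext^i_\Z(T,k)\otimes_kS$. By Lemma \ref{cech} and Proposition \ref{modp},
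the displayed map is then surjective on $H^0$ and injective on $H^1$. In other words,
$H^1(\cK(S))=0$.

Apply Lemma \ref{approx} to $\cK_n=\cK(R/(p,I)^n)$. The limit is the mapping fibre of
$\cC(G_R)\to\cC(T,R)$, so this map is injective on $H^1$. We conclude by Lemma \ref{cech}
and \eqref{const}.
\end{proof}

We will also need a version for groups that are not defined over $W$.

\begin{corollary}\label{vanish}
Let $G$ be a smooth quasi-compact formal group over $\fS$, and let $G_1$ be its reduction
modulo $u$. If $G_1(\breve W)[p]=0$, then $\Ext^1(\ul G,\Ou)=0$.
\end{corollary}

\begin{proof}
Since $\fS\to\fS/u=W$ is a $\delta$-map, we have
$\cC(G)\otimes_\fS k=\cC(G_1)\otimes_Wk$. This complex has $H^1=0$, as one sees from
Proposition \ref{modp}(2) after extending scalars to $\bar k$. The graded pieces of $\cC(G)$
for the $(p,u)$-adic filtration are finite sums of copies of it. Now use Lemma \ref{approx}.
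\end{proof}

\section{Delta Characters over a Prism}\label{sMod}

To treat good and semistable reduction together, we fix a $1$-motive
$M=[\Lambda\xrightarrow{\iota}Y]$ over $\Ou_K$, placed in degrees $-1$ and $0$. Thus $Y$ is
an extension of an abelian scheme by a torus, say of relative dimension $g$, and $\Lambda$
is \'etale locally a constant finite free $\Z$-module. We also write $\Lambda$ for the
corresponding \'etale group over $W$. An abelian scheme is the case $M=[0\to A]$. The
$p$-divisible group $\Gamma$ of $M$ is given by the flat sheaves
\begin{equation}\label{torsion}
\Gamma[p^n]=\{(\lambda,y)\in\Lambda\times Y:\ p^ny=\iota\lambda\}
\big/\{(p^n\lambda,\iota\lambda)\},
\end{equation}
and it contains $Y[p^\infty]$.

Let $G$ be the Weil restriction to $W$ of the $p$-adic completion of $Y$. It is a smooth
quasi-compact formal group of relative dimension $eg$. Put
$$
T=G(\breve W)[p^\infty]=Y(\Ou_{\breve K})[p^\infty].
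$$
Let $(R,I)$ be a prism over $\Ou_K$. The multiplication maps $B\otimes_W\Ou_K\to B/IB$ define
a homomorphism $\rho:\ul G_R\to Y^\Delta$. Set
$$
N(B)=\{(x,\lambda)\in G(B)\times\Lambda(B):\ \rho(x)=\iota(\lambda)\}.
$$

\begin{lemma}\label{N}
The map $\rho$ is surjective on every prism $B$, and $N$ is represented by a smooth formal
group over $R$.
\end{lemma}

\begin{proof}
Let $\cJ$ be the kernel of $R\otimes_W\Ou_K\to R/I$. Since $I$ is invertible, $\cJ$ is a
finite projective $R$-module. Since $\operatorname{Tor}_1^R(R/I,B)=0$, the kernel of
$B\otimes_W\Ou_K\to B/IB$ is $\cJ\otimes_RB$. Modulo $(p,I)$, the ideal $\cJ$ is generated
by the nilpotent element $\pi\otimes1-1\otimes\pi$. So $\cJ$ is topologically nilpotent, and
$\rho$ is surjective because $Y$ is smooth.

For the same reason, the kernel of $\rho$ on $B$ is $(\cJ\otimes_RB)^g$, with the formal
group law of $Y$. It is thus represented by a formal group $N^0$ whose underlying space is
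a vector bundle. Finally, $\Lambda_R$ is a disjoint union of finite \'etale formal schemes
over $R$. By surjectivity of $\rho$, the $N^0$-torsor $N\to\Lambda_R$ has a section over
each of them.
\end{proof}

We define $\Hd(M/R)=\coker(\hX(G_R)\to\hX(N))$. For an abelian scheme this is \eqref{def}.
Write $M^\Delta=[\ul\Lambda\to Y^\Delta]$.

\begin{lemma}\label{pdiv}
There is a natural morphism $\Gamma^\Delta\to M^\Delta$ in the derived category, compatible
with $Y[p^\infty]^\Delta\to Y^\Delta$. It induces an isomorphism
$\Ext^1(M^\Delta,\Ou)\simeq\cM_\Gamma(R)$.
\end{lemma}

\begin{proof}
Multiplication by $p$ is injective on $\ul\Lambda$. It is surjective on the sheaf
$Y^\Delta$, because $p:Y\to Y$ is a finite syntomic cover. Hence
$M^\Delta\otimes^{\mathbb L}\Z/p^n$ is concentrated in degree $-1$. Its cohomology there is
an extension of $\ul\Lambda/p^n$ by $Y[p^n]^\Delta$, which \eqref{torsion} identifies with
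$\Gamma[p^n]^\Delta$. In the limit we obtain a triangle, functorial in $M$,
$$
\Gamma^\Delta\longrightarrow M^\Delta\longrightarrow M^\Delta\otimes\Z[1/p].
$$
The complex $R\Hom(M^\Delta\otimes\Z[1/p],\Ou)$ is a derived limit of shifts of the modules
$R\Gamma(B,\Ou)=B$, so it is derived $p$-complete. As $p$ acts invertibly on it, it vanishes.
\end{proof}

Over $\breve R$, the points of $T$ define a map of sheaves $T\to\Gamma^\Delta$. By
\eqref{const}, pulling back extensions gives a Frobenius-equivariant map
$\res:\cM_\Gamma(R)\to T^\vee\otimes_{\Z_p}\breve R$.

\begin{theorem}\label{motive}
There is a natural Frobenius-equivariant exact sequence
$$
0\longrightarrow\Hd(M/R)\xrightarrow{\ \partial\ }\cM_\Gamma(R)
\xrightarrow{\ \res\ }T^\vee\otimes_{\Z_p}\breve R .
$$
\end{theorem}

\begin{proof}
Since $\rho$ is surjective, the map $[\ul N\to\ul G_R]\to M^\Delta$ is a quasi-isomorphism.
By \eqref{yoneda} and Lemma \ref{pdiv}, the associated long exact sequence reads
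$$
\hX(G_R)\longrightarrow\hX(N)\xrightarrow{\ \partial\ }\cM_\Gamma(R)
\xrightarrow{\ \rho^*\ }\Ext^1(\ul G_R,\Ou).
$$
Over $\breve R$, the composites $T\to\ul G\to M^\Delta$ and
$T\to\Gamma^\Delta\to M^\Delta$ agree, since both are induced by $T\to Y^\Delta$. So $\res$
is the composite of $\rho^*$ with the restriction map
$\Ext^1(\ul G_R,\Ou)\to T^\vee\otimes\breve R$. The latter is injective by Theorem \ref{ext}
and Lemma \ref{cech}. Hence $\ker\rho^*=\ker(\res)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{prism}]
Take $M=[0\to A]$. Then $A(\Ou_{\breve K})=A(\breve K)$ by properness, and
$\cM_\Gamma(R)=\Hp(A_{R/I}/R)$ by Lemma \ref{pdiv} and Theorem \ref{ALB}(2). So the assertion
is Theorem \ref{motive}.
\end{proof}

\section{Delta Characters and Breuil--Kisin Modules}\label{sBK}

\subsection{The \'etale realization}
The following comparison is well known. We include a proof because we need the isomorphism
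to be given by restriction to torsion points.

\begin{lemma}\label{etale}
Let $\Gamma$ be a $p$-divisible group of height $h$ over $\Ou_K$. Restriction to the torsion
points $\Gamma(\bar K)$ induces an isomorphism
$$
\cM_\Gamma(\fS)\otimes_\fS W(\bC^\flat)\simeq\Gamma(\bar K)^\vee\otimes_{\Z_p}W(\bC^\flat),
$$
which respects $\phi$ and $\Gal(\bar K/K_\infty)$.
\end{lemma}

\begin{proof}
By \eqref{const}, the map is defined on $\cM_\Gamma(\fS)\otimes\Ainf=\cM_\Gamma(\Ainf)$, and
it is equivariant by naturality. Choose a basis of $\cM_\Gamma(\Ainf)$, and let $\Phi$ be the
matrix of Frobenius. By Theorem \ref{ALB}(3), pull-back identifies
$T_p\Gamma=\Hom(\Q_p/\Z_p,\Gamma_{\Ou_\bC})$ with the module of row vectors
$$
\Sigma=\{x\in\Ainf^h:\ \phi(x)=x\Phi\}.
$$
So $\Sigma$ is free of rank $h$ over $\Z_p$, and it suffices to show that its reduction modulo
$p$ spans $(\bC^\flat)^h$.

The endomorphism $x\mapsto(x_1^p,\dots,x_h^p)-x\Phi$ of affine $h$-space over
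$\Ou_{\bC^\flat}$ is finite and faithfully flat. Hence its zeros over $\bC^\flat$ are
integral, and it is surjective on $\Ou_{\bC^\flat}$-points. By successive approximation, every
zero therefore lifts to $\Sigma$. The determinant of $\Phi$ divides a power of
$E([\pi^\flat])$, so $\Phi$ is invertible over $\bC^\flat$. By Lang's theorem, the zeros span
$(\bC^\flat)^h$.
\end{proof}

\subsection{Semistable reduction}
Let $A$ be as in Theorem \ref{main}. We recall its uniformization from \cite[\S4]{Ra}. There
are $Y$ and $\Lambda$ as in Section \ref{sMod}, and an injection $\iota_A:\Lambda_K\to Y_K$,
such that $A(\bar K)=Y(\bar K)/\iota_A\Lambda(\bar K)$ as Galois modules. The uniformization
identifies the $p$-adic completions of $Y$ and $\mathcal A^0$. In particular the group $T$ of
Section \ref{sMod} is the group $T$ of Theorem \ref{main}.

Every point of $Y(K^{\mathrm{nr}})$ is uniquely the sum of an integral point and a point
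$\nu(\pi)$, where $\nu$ is a cocharacter of the torus of $Y$. Following Raynaud, write
$$
\iota_A(\lambda)=\iota(\lambda)+\nu_\lambda(\pi)
$$
accordingly. Both summands are additive and Galois-equivariant in $\lambda$. So
$M=[\Lambda\xrightarrow{\iota}Y]$ is a $1$-motive over $\Ou_K$, and we define
$$
\Hd(A/\fS)=\Hd(M/\fS).
$$
If $A$ has good reduction, then $\Lambda=0$ and this is \eqref{def}.

The group $A(\bar K)[p^n]$ is given by \eqref{torsion} with $\iota_A$ in place of $\iota$.
Hence the maps $(\lambda,y)\mapsto(\lambda,\,y+\nu_\lambda(\pi^{1/p^n}))$ define an
isomorphism of $\Gal(\bar K/K_\infty)$-modules
\begin{equation}\label{twist}
\Gamma(\bar K)\simeq A(\bar K)[p^\infty],
\end{equation}
which is the identity on $T$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Put $\fM=\cM_\Gamma(\fS)$ and $\fH=\Hd(A/\fS)$. By Galois descent,
$Q=(T^\vee\otimes\breve W)^{\Gal(\bar k/k)}$ is a finitely generated $W$-module with bijective
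Frobenius, and $Q\otimes_W\breve W=T^\vee\otimes\breve W$. The Galois invariants of
$T^\vee\otimes\breve\fS=(T^\vee\otimes\breve W)[[u]]$ are $\fQ=Q\otimes_W\fS$. By naturality,
$\res$ takes values in $\fQ$. So Theorem \ref{motive} gives an exact sequence
\begin{equation}\label{HMQ}
0\longrightarrow\fH\longrightarrow\fM\longrightarrow\fQ .
\end{equation}

The element $u$ is a nonzerodivisor on $\fQ$, hence on $\fM/\fH$. As $\fS$ is regular local of
dimension $2$, the Auslander--Buchsbaum formula shows that $\fM/\fH$ has projective dimension
at most $1$. Therefore $\fH$ is finite free.

The map $\phi:\fS\to\fS$ is flat, and $\phi^*\fQ\to\fQ$ is bijective. So
$\phi^*(\fM/\fH)\to\fM/\fH$ is injective. By the snake lemma, the cokernel of
$\phi^*\fH\to\fH$ embeds in that of $\phi^*\fM\to\fM$, which is killed by $E$. Thus $\fH$ is a
Breuil--Kisin module.

The ring $W(\bC^\flat)$ is flat over $\fS$, being torsion free over the discrete valuation
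ring $\fS_{(p)}$. Tensor \eqref{HMQ} with it. By Lemma \ref{etale} and \eqref{twist}, the last
map becomes the restriction map
$$
A(\bar K)[p^\infty]^\vee\otimes W(\bC^\flat)\longrightarrow T^\vee\otimes W(\bC^\flat).
$$
Hence $\fH\otimes W(\bC^\flat)=L\otimes W(\bC^\flat)$, compatibly with $\phi$ and
$\Gal(\bar K/K_\infty)$. This gives the rank in (1), and it gives (2) by \eqref{kisin}.
Finally, $\fH=\fM$ if $T=0$, while for $T\ne0$ the displayed map is nonzero. This proves (3).
\end{proof}

\subsection{Recovering the whole cohomology}

\begin{lemma}\label{notorsion}
Let $A_k$ be an abelian variety of dimension $g$ over $k$. Assume that $p$ is odd or that
$A_k$ has $p$-rank zero. Then $A_k$ lifts to a formal abelian scheme $A_1$ over $W$ with
$A_1(\breve W)[p]=0$.
\end{lemma}

\begin{proof}
If $p=2$, any lift will do. Indeed, a point of order $2$ generates a finite flat subgroup of
order $2$ over $\breve W$. This subgroup is $\Z/2$ or $\mu_2$ by \cite{TO}, and neither occurs
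in $p$-rank zero.

Let $p$ be odd. Lift the connected and \'etale factors of $A_k[p^\infty]$ to groups $\Gamma^0$
and $\Gamma^{\mathrm{et}}$ over $W$. The map $p^{-1}\log$ identifies the group
$\Gamma^0(\breve W)$ of formal points with $\breve W^g$, Galois-equivariantly. The unramified
lattice $\mathbb T=T_p\Gamma^{\mathrm{et}}$ has rank $r\le g$. By Galois descent,
$\Hom(\mathbb T,\breve W)$ has a $\breve W$-basis of equivariant maps. Such a basis defines an
equivariant map
$$
q:\mathbb T\to\breve W^r\subset\breve W^g=\Gamma^0(\breve W)
$$
that is injective modulo $p$.

Over each $W/p^n$, push out $0\to\mathbb T\to\mathbb T[1/p]\to\Gamma^{\mathrm{et}}\to0$ along
$q$. This gives an extension $\Gamma_1$ of $\Gamma^{\mathrm{et}}$ by $\Gamma^0$ over $W$ that
is split over $k$. The obstruction to lifting a point of
$\Gamma^{\mathrm{et}}[p](\breve W)=\mathbb T/p$ to $\Gamma_1[p](\breve W)$ is, up to sign, its
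image under $q$ in $\Gamma^0(\breve W)/p$. Since $\Gamma^0(\breve W)$ is torsion free, we get
$\Gamma_1[p](\breve W)=0$. By the Serre--Tate theorem, $\Gamma_1$ comes from a lift $A_1$ of
$A_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lift}]
By smoothness, $0\to\tilde N\to\ul{\tilde A}\to A^\Delta\to0$ is exact, and $\tilde N$ is
representable as in Lemma \ref{N}. So we have an exact sequence
$$
\hX(\tilde A)\to\hX(\tilde N)\to\Hp(A/\fS)\to\Ext^1(\ul{\tilde A},\Ou),
$$
which provides the injection.

Suppose that $p$ is odd or that the $p$-rank is zero, and take $A_1$ as in Lemma
\ref{notorsion}. The map $\fS\to\Ou_K\times_kW$, $u\mapsto(\pi,0)$, is surjective because
$(E,u)=(p,u)$. The deformation ring of $A_k$ is a power series ring over $W$. Hence some
deformation $\tilde A$ over $\fS$ reduces to $A$ modulo $E$ and to $A_1$ modulo $u$. For this
lift, the last term of the sequence vanishes by Corollary \ref{vanish}.

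Suppose now that $p=2$ and that the $p$-rank is positive. The multiplicative part of a
$p$-divisible group lifts to every deformation. So any $\tilde A$ contains $\mu_2$ over
$\breve\fS$. The point $-1$ of $\mu_2$ reduces modulo $E$ to a point $t\in A(\bar K)$ of order
$2$. A class that comes from $\hX(\tilde N)$ vanishes on $\ul{\tilde A}$, hence on the subgroup
generated by $t$. By Lemma \ref{etale}, some class in $\Hp(A/\fS)$ does not vanish there.
\end{proof}

\section{Comparison with the Delta Isocrystal}\label{sCr}

\subsection{Characters of finite order}
In this subsection $p$ is odd, $\Ou_K=W$, and $A$ is an abelian scheme of relative dimension
$g$ with formal group law $\cF$. Put $A'=A\otimes_{W,\phi}W$. Let $j:N'\to A'$ be the group of
Section \ref{sMod} attached to $A'$ and the prism $(W,(p))$. It has coordinates $w$ in which
$j(w)=pw$, and its group law is $p^{-1}\cF^\phi(pw,pw')$. Since $p$ is odd,
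$$
\Psi_1=p^{-1}\log_{\cF^\phi}(pw):N'\longrightarrow\hG^g
$$
is an isomorphism \cite[Lemma 2.3]{Bu95}.

The map $w\mapsto Vw$ identifies $J^nN'$ with $N^{n+1}A$, and it carries $\phi$ to the lateral
Frobenius $\fra$ \cite[Theorem 1.3]{PS}. Since $FV=p$, it carries $J^n(j)$ to $\phi\circ i$. So
\eqref{BSdef} becomes
$$
\Hd(A)=\bX_\infty(N')/j^*\bX_\infty(A').
$$

\begin{proposition}\label{finite}
The natural map $\Hd(A)\to\Hd(A'/W)=\phi^*\Hd(A/W)$ is bijective.
\end{proposition}

\begin{proof}
We have $J^\infty N'\simeq\WW^g$. Over $k$, a homomorphism $\WW\to\Ga$ kills $V\WW$. It is thus a
linear combination of the functions $w_0^{p^m}$, which are the reductions of the ghost
components. Hence $\hX(N')=\bX_\infty(N')+p\hX(N')$. The module $\Hd(A'/W)$ is finitely generated
by Theorem \ref{prism}, so surjectivity follows from Nakayama's lemma.

For injectivity, let $\Theta\in\hX(A')$ be such that $j^*\Theta$ factors through $J^nN'$. Let $z$
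be a point of $\ker(J^\infty A'\to J^nA')$, so that its coordinates lie in $V^{n+1}\WW$. From
$V^{n+1}a\cdot V^{n+1}b=p^{n+1}V^{n+1}(ab)$ we see that $[p](z)$ has coordinates $pw$, with
$w\in(V^{n+1}\WW)^g$. Then $p\Theta(z)=\Theta(j(w))=0$. The kernel in question is flat over $W$,
so $\Theta$ vanishes on it. Thus $\Theta$ factors through $J^nA'$.
\end{proof}

We use the Frobenius-equivariant comparison $\Hp(A'_k/W)\simeq\Hcr(A_k/W)$ of
\cite[Theorem 5.2]{BhS}. It is constructed by evaluation on divided power envelopes of $A_k$
equipped with Frobenius lifts, which are prisms over $A'_k$ by means of the relative Frobenius.
Together with $\partial$, it embeds $\Hd(A)$ in $\Hcr(A_k/W)$ and carries $\fra^*$ to
$F_{\mathrm{cris}}$.

\begin{proposition}\label{hodge}
This embedding identifies $\bXp(A)[1/p]$ with $H^0(A,\Omega_A)[1/p]$.
\end{proposition}

\begin{proof}
For an invariant form $\omega$ on $A'$, let $\log_\omega$ be its formal integral, viewed as a
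character of $N'$. Up to sign, $\partial(\log_\omega)$ is the class of the push-out along
$\log_\omega$ of the $N'$-torsor $\ul{A'}\to A'^\Delta$. Over a point of $A'(B/p)$, each lift
$x\in A'(B)$ trivializes this torsor. The trivializations given by two lifts $x,x'$ differ by
$\log_\omega(x'-x)$.

Cover $A$ by affine opens $A_a$ with lifts $f_a:A_a\to A'$ of the relative Frobenius. The
crystalline class of the torsor is then given by the functions $\log_\omega(f_b(y)-f_a(x))$ on the
divided power envelopes of the diagonals in $A_a\times A_b$. The corresponding \v Cech--de Rham
cocycle is $\big(f_a^*\omega,\ \log_\omega(f_b-f_a)\big)$. This is the usual representative of the
pull-back of $\omega$ by the relative Frobenius. So the classes of the components of $\Psi_1$ span
$F_{\mathrm{cris}}(H^0(A,\Omega_A)[1/p])$.

By \cite[Proposition 6.3]{BoS}, for every $\Theta\in\bX_\infty(A)$ the difference
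$\fra^*i^*\Theta-i^*\phi^*\Theta$ is a linear combination of the components of $\Psi_1$. As
$i^*\phi^*\Theta$ is zero in $\Hd(A)$, we get
$F_{\mathrm{cris}}(\bXp(A))\subset F_{\mathrm{cris}}(H^0(A,\Omega_A)[1/p])$. Since
$F_{\mathrm{cris}}$ is injective, $\bXp(A)$ lies in $H^0(A,\Omega_A)[1/p]$. It has rank $g$ by
\cite[Theorem 1.5]{PS}, and the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{crys}}

(1) Let $\Gamma=A_k[p^\infty]$. It is the product of its connected and \'etale parts, and $\bar T$
is a Galois-stable subgroup of the points of the latter. So $\Gamma/\bar T$ is a $p$-divisible
group over $k$. Over $\breve W$, the map $\res$ factors as
\begin{equation}\label{factor}
\cM_\Gamma(\breve W)\twoheadrightarrow\Gamma(\bar k)^\vee\otimes\breve W
\twoheadrightarrow\bar T^\vee\otimes\breve W\hookrightarrow T^\vee\otimes\breve W,
\end{equation}
where the first arrow is the projection to the \'etale factor. Its kernel is the sum of the
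connected factor and $(\Gamma(\bar k)/\bar T)^\vee\otimes\breve W$. This is
$\cM_{\Gamma/\bar T}(\breve W)$. The claim follows from Theorem \ref{prism} and faithful flatness.

(2) If $T\to\bar T$ is injective, \eqref{factor} shows that the map $\fM\to\fQ$ in \eqref{HMQ} is
surjective modulo $u$. By Nakayama's lemma it is surjective. Since $\fQ$ has no $u$-torsion, we get
$\fH/u\fH=\ker(\cM_\Gamma(W)\to Q)=\Hd(A/W)$. If $e<p-1$, the logarithm is injective on the kernel
of $A(\breve K)\to A(\bar k)$, so the hypothesis holds.

(3) The identifications are Propositions \ref{finite} and \ref{hodge}. They exhibit $\Hd(A)[1/p]$ as
a subisocrystal of the weakly admissible object $\Hcr(A_k/W)[1/p]$, with the induced filtration. It
contains $H^0(A,\Omega_A)$, so its Hodge number is $g$. By \eqref{factor} the quotient has slope
zero, so its Newton number is also $g$. A subobject of a weakly admissible object with equal Hodge
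and Newton numbers is weakly admissible. \qed

\end{document}
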